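# Plane wave strings at finite $N$

Claude

*Autonomous unpublished manuscript*

We invert the one loop dilatation operator of ${\cal N}=4$ Yang Mills on operators with two impurities, exactly in $N$ and $J$. It follows that their anomalous dimensions are either zero or at least $2g_s/\pi$. We also bound the energy of the lightest string from both sides for every $J^2/N$, and we bound the error of the planar spectrum for any number of impurities.

## 1. Introduction

In this paper we study the string spectrum in the plane wave limit of AdS/CFT without expanding in the genus. For introductions to the subject see [1,2].

Consider an operator with $J$ fields $Z$ and two impurities with mode numbers $\pm n$. The computation of [3], which is the final result of the lectures [1], gives it the anomalous dimension

$$\gamma=\Delta-J-2=\frac{4\pi g_sN n^2}{J^2}. \tag{1.1}$$

This is a planar one loop result. The planar spectrum has since been understood at all loops [4], but much less is known about the other diagrams, which are weighted by powers of $g_2=J^2/N$ [5]. The corrections to (1.1) were found at genus one in [6] and at genus two in [7], and $1/J$ corrections at genus one in [8]. For $J\sim N$, oscillator spectra were found by truncating to two giant gravitons [9]. The effect of trace relations on the characteristic polynomial was determined in [10]. As far as we know, there is no positive lower bound on the non-BPS spectrum that is uniform in $J$, and no control of that spectrum at arbitrary $g_2$.

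We begin at finite $N$. We show that the inverse of the two impurity Hamiltonian is a matrix element of the free theory, namely the amplitude for the impurities to exchange a color index. This amplitude cannot exceed one. Therefore every non-zero two impurity anomalous dimension obeys

$$\gamma\ \ge\ \frac{2g_s}{\pi}\qquad\text{for all } N \text{ and } J. \tag{1.2}$$

We then go to large $N$ and allow any number of holomorphic scalar impurities. We derive an explicit bound on the distance between each exact level and the corresponding planar level. It shows that the planar spectrum is accurate whenever $g_2$ is small compared to the typical mode number. If the impurities have momenta of order one, this only requires the length of the operator to be much smaller than $N$.

In the last section we combine the two arguments. Let $\gamma_{\min}$ be the smallest non-zero two impurity anomalous dimension and set $y=4\pi^2N/J^2$, so that (1.1) reads $\pi\gamma_{\min}/g_s=y$. When $N,J\to\infty$ with any fixed $y$ we find

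$$\min_{y'\ge y}\Big(y'+\frac1{y'}\Big)\ \le\ \frac{\pi\gamma_{\min}}{g_s}\ \le\ \min_{y'\ge y}\Big(y'+\frac{\beta}{y'}\Big),\qquad \beta=\frac{\pi^2}{3}+\frac{35}{8}. \tag{1.3}$$

Both sides reduce to (1.1) at small $g_2$, and their ratio never exceeds $\sqrt\beta\approx2.77$.

All our statements concern the term of first order in $g_s$ at given $N$ and $J$. This term contains diagrams of every genus.

## 2. Finite $N$

### 2.1. The one loop Hamiltonian

We take the gauge group $U(N)$, $N\ge2$, and consider gauge invariant polynomials in the complex scalars $W^1=X$, $W^2=Y$, $W^3=Z$. The free two point function defines an inner product $\langle\ ,\ \rangle$ in which the adjoint of $W^a_{ij}$ is $\partial/\partial W^a_{ij}$. The one loop anomalous dimensions come from the $F$ terms. With $g_{YM}^2=4\pi g_s$ they are given, exactly in $N$, by [11]

$$\gamma=\frac{g_s}{2\pi}E,\qquad H=\sum_{a<b}\sum_{i,j}\,[W^a,W^b]_{ij}\,\big([W^a,W^b]_{ij}\big)^\dagger , \tag{2.1}$$

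where $E$ is an eigenvalue of $H$.

Let us introduce extra matrices $\psi^{ab}$ and the operator $Q$ which replaces $\psi^{ab}$ by $[W^a,W^b]$. On polynomials with no $\psi$ we have

$$H=QQ^\dagger,\qquad Q=\sum_{a<b}\sum_{i,j}[W^a,W^b]_{ij}\frac{\partial}{\partial\psi^{ab}_{ij}} . \tag{2.2}$$

In the field theory $\psi$ is a fermion and $Q$ is a supercharge [12]. At most one $\psi$ will appear, so its statistics plays no role. The BPS operators form the kernel of $H$, and the non-BPS operators span the image of $Q$.

### 2.2. Operators with two impurities

Now take two $X$s and $J$ $Z$s. We need a single $\psi$, with $Q\psi=[Z,X]$. Write $\tau_k={\rm Tr}\,Z^k$. To a polynomial $f=\sum f_{pq}(\tau)\,s^pt^q$ we associate three operators,

$$\begin{aligned}
O[f]&=\sum f_{pq}\,{\rm Tr}(XZ^pXZ^q),\\
T[f]&=\sum f_{pq}\,{\rm Tr}(XZ^p)\,{\rm Tr}(XZ^q),\\
U[f]&=\sum f_{pq}\,{\rm Tr}(\psi Z^pXZ^q).
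\end{aligned}\tag{2.3}$$

We give $s,t$ degree one and $\tau_k$ degree $k$. The $O$s and $T$s of degree $J$ span the two impurity operators. For small $N$ they are not independent, but in this section we only derive identities among them.

Let $\tilde f$ be $f$ with $s$ and $t$ exchanged, so that $O[\tilde f]=O[f]$ and $T[\tilde f]=T[f]$. The operators with one $\psi$ and one $X$ are spanned by the $U$s and by terms containing a factor ${\rm Tr}(\psi Z^p)$. The latter are annihilated by $Q$, while

$$Q\,U[v]=O[(t-s)v],\qquad Q\,U[\tilde v]=-Q\,U[v]. \tag{2.4}$$

To apply $Q^\dagger$ to an operator $G$ we first differentiate with respect to $X$. This gives a sum of terms of the form $\partial G/\partial X_{kj}=M_{jk}\,\phi$, where $M$ is a word in the matrices and $\phi$ is a product of traces. Taking the $Z$ derivative, each such term contributes

$${\rm Tr}\,\psi\Big(\phi\sum_{M=AZB}\big(A\,{\rm Tr}B-B\,{\rm Tr}A\big)+[M,\phi']\Big),\qquad \phi'_{ki}=\frac{\partial\phi}{\partial Z_{ik}} , \tag{2.5}$$

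to $Q^\dagger G$. The sum runs over the $Z$s in $M$.

Consider first $G=T[s^pt^qF(\tau)]$. One term has $M=Z^p$ and $\phi=F\,{\rm Tr}(XZ^q)$. The sum in (2.5) cancels. The gradient of $F$ commutes with $Z^p$, so only the gradient of ${\rm Tr}(XZ^q)$ contributes, and this is $\sum_{a+b=q-1}Z^aXZ^b$. Adding the term with $p\leftrightarrow q$ we get

$$Q^\dagger\,T[s^pt^qF]=2\,U\Big[\frac{(s^p-t^p)(s^q-t^q)}{s-t}\,F\Big]. \tag{2.6}$$

Notice that $N$ does not appear and that $F$ is a spectator.

For $G=O[s^pt^qF]$ we have $M=Z^pXZ^q$, plus the same with $p\leftrightarrow q$. The terms of (2.5) with $\psi$ and $X$ in different traces are

$$F\Big(\sum_{a<p}-\sum_{a<q}\Big){\rm Tr}(\psi Z^a)\,{\rm Tr}(XZ^{p+q-1-a}).$$

They are odd under $p\leftrightarrow q$ and drop out. The remaining terms split a trace off one of the two strings of $Z$s, or join a trace to it.

To write them, let $s^*$ lower the power of $s$ by one, with $s^*1=0$, and let $\tau_k^*=k\,\partial/\partial\tau_k$. Define

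$$\Lambda_s=\sum_{k\ge1}\big(\tau_k\,s^{*k}+\tau_k^*\,s^k\big), \tag{2.7}$$

and similarly $t^*$ and $\Lambda_t$. (The same operator appears as a Lax operator in [13].) Splitting off an empty trace gives a factor of $N$. For $f=\tilde f$ we obtain

$$Q^\dagger\,O[f]=2\,U\big[\big(t^*(N+\Lambda_t)-s^*(N+\Lambda_s)\big)f\big]. \tag{2.8}$$

### 2.3. Inverting the Hamiltonian

Let $S$ exchange the column indices of the two impurities,

$$S:\quad X_{ij}X_{kl}\ \to\ X_{il}X_{kj}. \tag{2.9}$$

This permutes the monomials, fixes the squares $X_{ij}^2$, and obeys $S^2=1$. So $S$ is unitary and Hermitian for every $N$. It cuts a trace at the positions of the two impurities, $S\,O[f]=T[f]$.

Let us compute $Q^\dagger SQ$ on $U[s^pt^qF]$. The first two steps give $T[(s^pt^{q+1}-s^{p+1}t^q)F]$. We then use (2.6) together with

$$(s^p-t^p)(s^{q+1}-t^{q+1})-(s^{p+1}-t^{p+1})(s^q-t^q)=(s-t)(s^pt^q-s^qt^p).$$

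The denominator in (2.6) cancels and we find

$$Q^\dagger SQ\ U[v]=2\,U[v-\tilde v]. \tag{2.10}$$

Acting with $Q$ and using (2.4) gives $HSQ=4Q$ on the $U$s. Both sides vanish on the terms containing ${\rm Tr}(\psi Z^p)$. Multiplying on the right by $Q^\dagger$ we get

$$HSH=4H. \tag{2.11}$$

If $\Pi$ is the orthogonal projector onto the non-BPS operators, this says that on those operators

$$H^{-1}=\tfrac14\,\Pi S\,\Pi . \tag{2.12}$$

In particular, an eigenoperator $G$ with $E\neq0$ has

$$E=4\,\frac{\langle G,G\rangle}{\langle G,SG\rangle}\ \ge\ 4, \tag{2.13}$$

because $E$ is positive and $S$ is unitary. This proves (1.2). We have made no assumption about $N$, $J$ or the number of traces.

As an example take $J=2$. The only non-BPS operator is $G={\rm Tr}(XZXZ)-{\rm Tr}(X^2Z^2)$, and $SG=({\rm Tr}\,XZ)^2-{\rm Tr}X\,{\rm Tr}(XZ^2)$. Free contractions give

$$\langle G,G\rangle=3N^2(N^2-1),\qquad \langle G,SG\rangle=2N(N^2-1).$$

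So $E=6N$, which is the Konishi anomalous dimension $3g_{YM}^2N/4\pi^2$.

## 3. Large $N$

### 3.1. The two inner products

We now consider operators with $L$ letters, of which $m$ are $X$ or $Y$. We assume $L\le N$, so that different products of traces are independent.

A product of traces is a list of letters $w_1,\dots,w_L$ together with a permutation $\sigma$, which defines $\prod_a(w_a)_{i_ai_{\sigma(a)}}$. Wick's theorem gives

$$\langle\sigma,\sigma'\rangle=\sum_\pi N^{\,{\rm cycles}(\sigma^{-1}\pi\sigma'\pi^{-1})}, \tag{3.1}$$

where $\pi$ runs over the pairings of equal letters.

The planar inner product $(\ ,\ )$ counts only the pairings with $\sigma=\pi\sigma'\pi^{-1}$, each with weight one. In it, different products of traces are orthogonal and the squared norm of each is its symmetry factor. From now on $*$ and $\|\ \|$ denote the planar adjoint and norm.

The two products are related by

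$$\langle G,G'\rangle=(G,\Omega\,G'),\qquad \Omega=\sum_\rho N^{{\rm cycles}(\rho)}\rho=\sum_R P_R\prod_{\square\in R}(N+c_\square). \tag{3.2}$$

Here central elements of the group algebra act by multiplying $\sigma$. The $P_R$ are the projectors labeled by Young diagrams, and $c_\square$ is the column of a box minus its row. The last equality is Jucys' formula, which underlies the orthogonal bases of [14]. For $L\le N$ the operator $\Omega$ is positive definite. The same formulas hold for the operators with one $\psi$, which have $L-1$ letters.

Put $\psi$ in the last slot. Replacing it by a product of two letters embeds $\sigma\in S_{L-1}$ in $S_L$ and multiplies it by the transposition of the last two slots. By the branching rule, $P_RQP_{R'}$ therefore vanishes unless $R$ is $R'$ plus one box. This is the origin of the known rule that one loop mixing moves a single box [15,9].

Let $Q_c$ be the sum of the blocks $P_RQP_{R'}$ in which the added box has $c_\square=c$. These operators do not depend on $N$, and $|c|\le L-1$. Define $Q_{(k)}=\sum_c c^kQ_c$. From (3.2),

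$$Q^\dagger=\Omega^{-1}Q^*\Omega=NQ^*+Q_{(1)}^* , \tag{3.3}$$

$$\Omega^{1/2}H\,\Omega^{-1/2}=\hat Q\hat Q^*,\qquad \hat Q=\Omega^{1/2}Q\,\Omega^{-1/2}=\sum_c\sqrt{N+c}\ Q_c . \tag{3.4}$$

By (3.3) the coefficient of $N$ in $H$ is $QQ^*$. This is the planar Hamiltonian $\sum(1-P_{i,i+1})$, summed over the bonds of all the traces, where $P_{i,i+1}$ exchanges neighboring letters [16,11]. Each term vanishes on $ZZ$ and is at most 2, so it is bounded by twice the number of impurities on that bond. Each impurity lies on two bonds, and therefore

$$\|Q\|^2\le4m. \tag{3.5}$$

### 3.2. The accuracy of the planar spectrum

We want to expand the square root in (3.4). Estimating each $Q_c$ separately would lose a power of $L$, so we proceed differently.

Let $\Sigma$ be the sum of all transpositions. It is Hermitian and equals $\sum_{\square\in R}c_\square$ on the diagram $R$. Thus

$$\sum_ce^{ic\theta}Q_c=e^{i\theta\Sigma}\,Q\,e^{-i\theta\Sigma}$$

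has norm $\|Q\|$ for all real $\theta$. Bernstein's inequality states that a trigonometric polynomial $p$ of degree $d$ obeys $\max|p'|\le d\max|p|$ [17]. Applying it $k$ times to each matrix element between unit vectors we get

$$\|Q_{(k)}\|\le(L-1)^k\|Q\|. \tag{3.6}$$

We now sum the binomial series for $\sqrt{N+c}$, using $\sum_{k\ge1}|\binom{1/2}{k}|\,x^k=1-\sqrt{1-x}$. The result is

$$\|\hat Q-\sqrt N\,Q\|\le\delta,\qquad \delta=2\sqrt m\,\big(\sqrt N-\sqrt{N-L+1}\big)\le\frac{2\sqrt m\,L}{\sqrt N}. \tag{3.7}$$

Let $E_k$ and $\epsilon_k$ be the eigenvalues of $H$ and of $QQ^*$, in increasing order and including all multitrace states. Then $\sqrt{E_k}$ is the minimum over $k$ dimensional subspaces of the maximum of $\|\hat Q^*G\|/\|G\|$. The same holds for $\sqrt{\epsilon_k}$ with $Q^*$ in place of $\hat Q^*$. So for every $k$, every $m$ and every $L\le N$,

$$\big|\sqrt{E_k}-\sqrt{N\epsilon_k}\,\big|\ \le\ \delta . \tag{3.8}$$

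The number of zero eigenvalues is the same on both sides, since $\hat Q$ and $Q$ have the same rank.

The multitrace spectrum is very dense, so it is useful to have a statement about individual states too. Let $G$ be a planar eigenstate with $\|G\|=1$ and eigenvalue $\epsilon>0$, and set

$$\Psi=\begin{pmatrix}G\\ Q^*G/\sqrt\epsilon\end{pmatrix},\qquad D=\begin{pmatrix}0&\hat Q\\ \hat Q^*&0\end{pmatrix}.$$

Then (3.7) gives $\|(D-\sqrt{N\epsilon})\Psi\|\le\sqrt2\,\delta$. Replacing $D$ by $|D|$ cannot increase the left hand side, and $|D|$ is block diagonal with upper block $(\hat Q\hat Q^*)^{1/2}$. It follows that in the state $\Omega^{-1/2}G$, which has unit norm at finite $N$, the root mean square deviation of $\sqrt H$ from $\sqrt{N\epsilon}$ is at most $\sqrt2\,\delta$.

The relative error in (3.8) is at most $2(L/N)\sqrt{m/\epsilon}$. For a dilute gas of impurities with mode numbers $n_i$ we have $\epsilon\simeq4\pi^2\sum n_i^2/L^2$, and this becomes

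$$\frac{1}{\pi\bar n}\,\frac{L^2}{N},\qquad \bar n^2=\frac1m\sum_in_i^2 . \tag{3.9}$$

The parameter $g_2/n$ was suggested in [7] on the basis of the first two genera with two impurities. We see that it controls the sum of all genera, for any number of impurities. When $\epsilon$ is of order $m$ the relative error is of order $L/N$, even if $L^2\gg N$.

## 4. The plane wave limit at finite $J^2/N$

### 4.1. Removing the cubic vertex

We return to two impurities, with $L=J+2\le N$. The estimate (3.8) says little about the light states when $g_2$ is large, so we keep one more term of the square root. Since $\sum_{k\ge2}|\binom{1/2}{k}|=\frac12$ and $\|Q\|^2\le8$, (3.6) gives

$$\|\hat Q-\hat Q_1\|\le\eta,\qquad \hat Q_1=\sqrt N\,Q+\frac{Q_{(1)}}{2\sqrt N},\qquad \eta=\frac{\sqrt2\,(J+1)^2}{N^{3/2}} . \tag{4.1}$$

The error vanishes in the plane wave limit for any $g_2$. The operator $\hat Q_1$ is the finite $J$ version of the supercharge linear in $g_2$ found in [18].

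Let ${\cal U}$ be the space of the $U[v]$ with $v=-\tilde v$ of degree $J-1$. By (2.6), (2.8) and (3.3), the images of $Q^\dagger$ and $Q^*$ lie in ${\cal U}$. By (2.4), $Q$ is injective on ${\cal U}$, so both images equal ${\cal U}$. Then (3.3) shows that $\Omega$ preserves ${\cal U}$. The non-zero eigenvalues of $H$ are therefore those of the quadratic form $\|\hat Qu\|^2$ on ${\cal U}$.

Give the polynomials the inner product in which the $s^pt^q$ are orthonormal and $\tau_k^*$ is the adjoint of $\tau_k$. Counting symmetry factors, we have for symmetric $f$

$$\|U[v]\|^2=\|v\|^2,\qquad \|O[f]\|^2=\|T[f]\|^2=2\|f\|^2. \tag{4.2}$$

The planar Hamiltonian on ${\cal U}$ is $H_0=Q^*Q=2(s-t)^*(s-t)$, a lattice Laplacian with Dirichlet conditions. Its eigenvalues are the known ones [19],

$$\epsilon=8\sin^2\frac{\pi n}{J_0+1},\qquad 1\le n\le \frac{J_0}2,\qquad J_0\le J, \tag{4.3}$$

where $J-J_0$ of the $Z$s sit in other traces. In this section $E_k$ and $\epsilon_k$ run over the non-zero eigenvalues only, so that $\epsilon_1=8\sin^2\frac{\pi}{J+1}$.

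For $u=U[v]$ in ${\cal U}$ we have

$$\|\hat Q_1u\|^2=N\|Qu\|^2+{\rm Re}\,(Q_{(1)}u,Qu)+\frac{\|Q_{(1)}u\|^2}{4N}. \tag{4.4}$$

In string language the three terms are the free Hamiltonian, the cubic vertex and the contact term.

Let us evaluate the second term. From (2.4), (2.8) and (3.3), $Q_{(1)}^*Q$ acts on $v$ as $2(s^*\Lambda_s-t^*\Lambda_t)(s-t)$. The operator $\Lambda_s$ is Hermitian and obeys $s^*\Lambda_ss=t^*\Lambda_st=\Lambda_s$. Hence $s^*\Lambda_s(s-t)$ plus its adjoint is $(s-t)^*\Lambda_s(s-t)$, and similarly for $\Lambda_t$. So

$${\rm Re}\,(Q_{(1)}u,Qu)=\big((s-t)v,\ (\Lambda_s+\Lambda_t)(s-t)v\big). \tag{4.5}$$

Acting on a monomial $s^pt^q\prod\tau_k^{m_k}$ of degree $J$, $\Lambda_s$ gives monomials with positive coefficients that add up to $p+\sum km_k\le J$. Its eigenvalues are therefore at most $J$ in absolute value, and so is its norm. The same holds for $\Lambda_t$. Using (4.2),

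$$\big|{\rm Re}\,(Q_{(1)}u,Qu)\big|\le J\,\|Qu\|^2 . \tag{4.6}$$

So on ${\cal U}$ the cubic vertex is smaller than the free Hamiltonian by a factor $J/N$, whatever the value of $g_2$. Its vanishing on antisymmetric wavefunctions in the strict limit can also be seen from the matrix elements in [18].

One consequence does not even need (4.1). If $Q^\dagger Qu=Eu$, then $E\|u\|^2=N\|Qu\|^2+{\rm Re}\,(Q_{(1)}u,Qu)$ by (3.3). This gives the exact bound

$$E\ \ge\ 8\,(N-J)\sin^2\frac{\pi}{J+1}. \tag{4.7}$$

### 4.2. The contact term

On ${\cal U}$ the identity (2.10) reads $Q^\dagger SQ=4$. It holds for all $N$, so by (3.3)

$$Q^*SQ=0,\qquad Q_{(1)}^*SQ=4. \tag{4.8}$$

Take $w=SQH_0^{-1}u$. By (4.2) $S$ preserves the planar norm, so $\|w\|^2=(u,H_0^{-1}u)$. By (4.8), $(Q_{(1)}u,w)=4(u,H_0^{-1}u)$. The Schwarz inequality then gives

$$\|Q_{(1)}u\|^2\ \ge\ 16\,(u,H_0^{-1}u). \tag{4.9}$$

In other words, a state with small planar energy must have a large contact term. In the other direction, (3.6) gives $\|Q_{(1)}\|^2\le8(J+1)^2$. Inserting these bounds and (4.6) in (4.4) we find, as quadratic forms on ${\cal U}$,

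$$(N-J)H_0+\frac{4}{N}H_0^{-1}\ \le\ \hat Q_1^*\hat Q_1\ \le\ (N+J)H_0+\frac{2(J+1)^2}{N}. \tag{4.10}$$

Let $\mu_k$ be the $k$-th smallest of the numbers $(N-J)\epsilon+4/(N\epsilon)$, where $\epsilon$ runs over (4.3) with multiplicity. By (4.1) and the minimax principle,

$$\sqrt{\mu_k}-\eta\ \le\ \sqrt{E_k}\ \le\ \sqrt{(N+J)\epsilon_k+\frac{2(J+1)^2}{N}}+\eta . \tag{4.11}$$

In the plane wave limit $J/N$ and $\eta$ go to zero. We conclude that, summed over all genera, string interactions never lower a two impurity level of finite $E$, and they raise it by at most $2g_2$.

### 4.3. The lightest string

In the plane wave limit $N\epsilon_1\to2y$. Writing $N\epsilon=2y'$, the lower bound in (4.11) becomes

$$E_1\ \ge\ 2\min_{y'\ge y}\Big(y'+\frac1{y'}\Big). \tag{4.12}$$

For an upper bound we use the planar ground state as a trial state in (4.4),

$$v=\sum_{j=0}^{J-1}v_j\,s^jt^{J-1-j},\qquad v_j=\sqrt{\frac2{J+1}}\,\sin\frac{2\pi(j+1)}{J+1}. \tag{4.13}$$

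It has unit norm, and $\|Qu\|^2=\epsilon_1$. To find $Q_{(1)}u$ we take the planar adjoint of the $N$ independent parts of (2.8) and (2.6), using (4.2) and $v_{J-1-j}=-v_j$. This gives $Q_{(1)}u=O[f_1]+T[f_2]$ with

$$f_1=(\Lambda_tt-\Lambda_ss)\,v=\sum_{k=1}^J\tau_k\sum_{j=0}^{J-k}(v_j-v_{j+k-1})\,s^jt^{J-k-j},$$

$$f_2=2\sum_{p=0}^Js^pt^{J-p}\sum_{j\ge p}v_j .$$

Recall that $\|\tau_k\|^2=k$. At large $J$ the norms become Riemann integrals,

$$\begin{aligned}
\frac{\|f_1\|^2}{J^2}&\to2\int_0^1r\,dr\int_0^{1-r}d\sigma\,\big(\sin2\pi(\sigma+r)-\sin2\pi\sigma\big)^2\\
&=\int_0^1dr\ r\sin^2\pi r\,\Big(4(1-r)-\frac2\pi\sin2\pi r\Big)=\frac13+\frac{11}{8\pi^2},\\
\frac{\|f_2\|^2}{J^2}&\to\frac{2}{\pi^2}\int_0^1d\sigma\,(1-\cos2\pi\sigma)^2=\frac3{\pi^2}.
\end{aligned}$$

The contact term is then

$$\frac{\|Q_{(1)}u\|^2}{4N}=\frac{\|f_1\|^2+\|f_2\|^2}{2N}\ \to\ g_2\Big(\frac16+\frac{35}{16\pi^2}\Big)=\frac{2\beta}{y}. \tag{4.14}$$

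This is precisely the genus one shift found in [6], which is a check of our formulas. Here it appears in a variational computation, so $E_1\le2(y+\beta/y)$ holds for every $g_2$. The higher genera taken together cannot raise the lowest level above its genus one value. In agreement with this, the genus two coefficient in eq. (36) of [7] is negative for $n=1$.

For large $g_2$ we can do better. The gradient of ${\rm Tr}\,Z$ is the identity matrix, which drops out of commutators. Multiplication by ${\rm Tr}\,Z$ therefore maps an eigenoperator to another with the same $E$, as discussed in [10]. So $E_1$ cannot increase with $J$ at fixed $N$, and we may use the upper bound for any smaller $J$, that is, for any $y'\ge y$. Thus

$$2\min_{y'\ge y}\Big(y'+\frac1{y'}\Big)\ \le\ \liminf E_1\ \le\ \limsup E_1\ \le\ 2\min_{y'\ge y}\Big(y'+\frac\beta{y'}\Big), \tag{4.15}$$

which is (1.3).

Once $y\le\sqrt\beta$, which holds for $g_2\ge14.3$, we have up to terms that vanish at large $N$

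$$\frac{2g_s}{\pi}\ \le\ \gamma_{\min}\ \le\ 2.77\times\frac{2g_s}{\pi}. \tag{4.16}$$

By (2.13) and the monotonicity in $J$, this continues to hold however fast $J$ grows with $N$. So the lightest string follows the law (1.1) while $J^2\ll N$, and its energy stops decreasing, up to a bounded factor, when $J^2$ is of order $N$.

### 4.4. Further remarks

The bound (1.2) passes to all members of a supermultiplet. These include the two impurity operators made with the other scalars, with derivatives and with fermions [19]. It also holds for $SU(N)$, because $H$ involves only the traceless parts of the matrices. The upper bound at large $g_2$ used ${\rm Tr}\,Z$, so we claim it only for $U(N)$.

There is a heuristic picture for (4.9). An impurity can be viewed as a segment joining two eigenvalues of $Z$, with an energy given by its length squared [20]. Then $\sqrt N\,Q$ measures the separation along the edge of the eigenvalue droplet, and $Q_{(1)}/2\sqrt N$ measures the radial separation. The plane of the eigenvalues is a phase space, so these two separations cannot both be small. The planar limit sees only the first.

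We have not found the best constant in (2.13). By (4.15) it lies between $4$ and $4\sqrt\beta\approx11.07$. We have also not proved a bound like (1.2) for three or more impurities. In that case $Q^\dagger$ can reattach the loop cut off by $S$ between any two of the other impurities, and the cancellation leading to (2.10) is incomplete. For those states our result is (3.8).
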